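# A short proof of the Dimca–Saito bound for the monodromy at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using mixed Hodge modules, Dimca and Saito bounded the size of the Jordan blocks for the eigenvalue 1 of the monodromy at infinity of an arbitrary complex polynomial. We deduce their theorem, and its general form for a morphism from any variety to a curve, from classical Hodge theory. The proof consists of one Mayer–Vietoris sequence and two short lemmas of linear algebra.

## 1. Results and context

Homology and cohomology have rational coefficients. A *block* always means a Jordan block for the eigenvalue 1. We write $X_s=f^{-1}(s)$ for a general fibre of a morphism $f$ defined on $X$.

**Theorem A** ([DS, Theorem 0.1], with the refinement stated after it). *Let $f:\mathbb C^{n+1}\to\mathbb C$ be a polynomial, and let $j>0$ with $H^j(X_s)\neq0$. Let $j+m'$ be the largest weight of $H^j(X_s)$. Let $m$ be the largest number of local branches of the divisor at infinity in a smooth normal crossing compactification of $X_s$. Then every block of the monodromy at infinity on $H^j(X_s)$ has size at most $m'$, and $m'\le\min(j,m)$.*

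In particular, all blocks have size 1 if the divisor at infinity is smooth.

**Theorem B** (cf. [DS, Theorem 0.4]). *Let $f:X\to S$ be a morphism from a complex algebraic variety, possibly singular, to a smooth curve with smooth compactification $\overline S$. Let $a<b$ be integers. Suppose that $H^j(X_s)$ has weights in $[a,b]$ and that $H^{j+1}(X)$ has weights $\le b+1$. Then every block of the monodromy of $H^j(X_s)$ around a point $s_\infty\in\overline S\setminus S$ has size at most $b-a$.*

Theorem 0.4 of [DS] makes the stronger assumption that $H^{j+1}(X)$ has weights $\le b$, although the estimates there would also allow $b+1$.

**Previous work.** Theorem A was proved for $n=1$ by Dimca [Di]. For cohomologically tame polynomials, the bound $j$ follows from a theorem of Sabbah [Sa], which was reproved in [DS2]. Matsui and Takeuchi [MT] compute the Jordan form under Newton nondegeneracy hypotheses. Maxim and Messina [MM] recently gave bounds of a different kind, on the rank of the monodromy minus the identity.

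For arbitrary polynomials, and for Theorem B, the only proof I know is that of [DS]. It takes place in the derived category of mixed Hodge modules. It uses the perverse Leray and weight spectral sequences, purity of intersection cohomology with coefficients, and the description of $i^*j_*$ by nearby cycles with their relative monodromy filtration.

**What is new.** The contribution is the proof. Dimca and Némethi [DN] showed that, for a polynomial, a *homology* class fixed by the monodromy at infinity is fixed by the whole monodromy group. In [DS] this fact is recovered as a by-product of the machinery. We reverse the logic:

1. We prove the Dimca–Némethi property directly, for the relative homology of any regular function (Lemma 1).
2. We show that this property, semisimplicity and the existence of the relative monodromy filtration imply the bound by linear algebra (Lemmas 2 and 3).

The argument uses no Hodge modules, no perverse sheaves and no Hodge theory on the cohomology of the base curve. Sections 3–5 prove Theorems A and B. Section 6 is a supplement, which obtains [DS, Theorem 0.2] by the same method.

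## 2. Classical input

Let $f:X\to\mathbb C$ be a morphism of varieties. There is a finite set $B\subset\mathbb C$ such that, over $U=\mathbb C\setminus B$:

- $f$ is a locally trivial topological fibration [V, Corollaire 5.1];
- the groups $H^q(X_t)$, with Deligne's mixed Hodge structures, form an admissible graded-polarizable variation of mixed Hodge structure. See [SZ, §5] for smooth fibres, which is all that Theorem A needs, and [EZ], [GNPP], [BE] for the general case.

The second assertion passes to duals and direct summands, so it holds for $H_q(X_t)$. It also holds for $H_q(X,X_t)$, after enlarging $B$. Indeed,
$$Y_t=\{(x,u)\in X\times\mathbb C: u^2=(f(x)-t)^2\}$$
consists of two copies of $X$ glued along $X_t$, and $H_q(X,X_t)$ is the $(-1)$-eigenspace of $u\mapsto-u$ on $H_q(Y_t)$.

Put $G=\pi_1(U,s)$, and let $T\in G$ be a loop going once around all of $B$. Let $P$ be the fibre at $s$ of one of these variations, with its $G$-stable weight filtration $W$. Write $P_1$ for the generalized 1-eigenspace of $T$, and put $N=\log T$ on $P_1$. Then $\ker N=P^T$ and $NP_1=(T-1)P_1$. We use two standard properties of $P$.

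**(S) Semisimplicity** ([D1, II, 4.2.6], [Sch, 7.25]). Each $\operatorname{Gr}^W_iP$ is a semisimple $G$-module.

**(M) The relative monodromy filtration** ([D2, 1.6.13]; its existence is part of admissibility). There is a finite increasing filtration $M$ of $P_1$, with $NM_k\subset M_{k-2}$, that induces the following filtration on each $\operatorname{Gr}^W_iP_1$. Take any Jordan basis for $N$, and give the vectors of each chain
$$x,\ Nx,\ \dots,\ N^{r-1}x\qquad\text{the degrees}\qquad i+r-1,\ i+r-3,\ \dots,\ i-r+1.$$
Then $M_k\operatorname{Gr}^W_iP_1$ is spanned by the basis vectors of degree $\le k$.

These facts do not distinguish infinity from the points of $B$, where the bound of Theorem A can fail (for example for $y^2+x^3-3x$). The distinction comes from the next lemma.

## 3. The topological lemma

Choose $s$ outside the convex hull of $B$ and on no line through two points of $B$. Number the points $b_1,\dots,b_p$ of $B$ in angular order as seen from $s$. Let $g_k$ be the loop that runs straight from $s$ towards $b_k$, circles it closely, and returns. With the appropriate direction of numbering, we may take $T=g_1\cdots g_p$. Put
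$$h_k=g_1\cdots g_k,\qquad G_k'=\langle g_1,\dots,g_k\rangle,\qquad G_k''=\langle g_{k+1},\dots,g_p\rangle.$$
The elements $h_k$ generate $G$. For a subgroup $K\subset G$, let $[K,P]$ be the span of the vectors $gx-x$ with $g\in K$ and $x\in P$.

**Lemma 1.** *Let $f:X\to\mathbb C$ be any morphism and let $P=H_q(X,X_s)$. Then*
$$[G_k',P]\cap[G_k'',P]=0\qquad(1\le k\le p),\tag{1}$$
*and $P^T=P^G$.*

This is a relative form of [DN, Theorem 3.1]. The idea of splitting the homology according to the points of $B$ is taken from there; see also [NN].

*Proof.* For $k=p$, (1) is trivial. For $k<p$, take a line through $s$ separating $b_1,\dots,b_k$ from the other points of $B$. Thicken it to an open strip disjoint from $B$. The strip is the intersection of two open half-planes $D'$ and $D''$ that cover $\mathbb C$, with $g_1,\dots,g_k$ in $D'$ and $g_{k+1},\dots,g_p$ in $D''$.

Put $X'=f^{-1}(D')$ and $X''=f^{-1}(D'')$. Since $f$ is trivial over the strip, $X'\cap X''$ deformation retracts onto $X_s$. Since $X'\cup X''=X$, the relative Mayer–Vietoris sequence gives
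$$P\xrightarrow{\ \sim\ }H_q(X,X')\oplus H_q(X,X'').$$
Parallel transport along a loop in $D'\cap U$ does not change the image of a class in $H_q(X,X')$. So the first component kills $[G_k',P]$, and likewise the second kills $[G_k'',P]$. This proves (1).

Now suppose $Tx=x$. Then
$$h_k^{-1}x-x=g_{k+1}\cdots g_px-x,$$
and this vector is zero by (1). Thus every $h_k$ fixes $x$. ∎

## 4. The linear algebra

**Lemma 2.** *Suppose that $P$ satisfies (S) and (M), has weights $\ge\alpha-1$, and has $P^T=P^G$. Then every block on $\operatorname{Gr}^W_iP$ has size at most $\max(1,i-\alpha)$.*

*Proof.* We first show that
$$M_k\cap\ker N\subset W_k\qquad\text{for all }k.\tag{2}$$
Let $0\neq v\in M_k\cap\ker N$. Let $l$ be minimal with $v\in W_l$, and let $\bar v\ne0$ be the class of $v$ in $E=\operatorname{Gr}^W_lP$. By hypothesis $\bar v\in E^G$. By (S) we have $E=E^G\oplus[G,E]$, so $\bar v\notin NE_1$. On the other hand $M_{l-1}E_1\subset NE_1$, because the first vector of each Jordan chain has degree $\ge l$. Hence $k\ge l$, which proves (2).

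By (2), the nilpotent operator $N$ is injective on the $N$-stable space $M_{\alpha-2}$. So $M_{\alpha-2}=0$. It follows that $M_\alpha\subset\ker N$, and (2) now gives
$$M_k\subset W_k\qquad\text{for }k\le\alpha.\tag{3}$$

Take a block of size $r\ge2$ on $\operatorname{Gr}^W_iP$. Its last vector has degree $k=i-r+1<i$, so $M_k\not\subset W_{i-1}$. By (3) we must have $k>\alpha$, that is, $r\le i-\alpha$. ∎

**Lemma 3.** *Suppose that $H$ satisfies (M) and has weights in $[\alpha,\beta]$, where $\alpha<\beta$. Suppose that, for each $i$, every block on $\operatorname{Gr}^W_iH$ has size at most $\max(1,i-\alpha)$. Then every block on $H$ has size at most $\beta-\alpha$.*

*Proof.* On $\operatorname{Gr}^W_iH$, a block of size 1 has degree $i$, and a larger block has degrees in $[\alpha+1,\,2i-\alpha-1]$. All degrees therefore lie in $[\alpha,\,2\beta-\alpha-1]$. Hence
$$N^{\beta-\alpha}H_1=N^{\beta-\alpha}M_{2\beta-\alpha-1}\subset M_{\alpha-1}=0.\qquad∎$$

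## 5. Proofs of Theorems A and B

Put $H=H_j(X_s)$. It is dual to $H^j(X_s)$, so it has the same block sizes and the opposite weights.

### Proof of Theorem A

By [D1, II, §3.2], the weights of $H^j(X_s)$ are $\ge j$. Moreover, $\operatorname{Gr}^W_{j+k}H^j(X_s)$ is a subquotient of the cohomology in degree $j-k$ of the normalized $k$-fold locus of the divisor at infinity, with coefficients in an orientation local system. It therefore vanishes if $k>j$ or $k>m$. So $0\le m'\le\min(j,m)$.

Since $X=\mathbb C^{n+1}$ is contractible and $j>0$, we have $H\cong H_{j+1}(X,X_s)$ as $G$-modules. Lemma 1 gives $H^T=H^G$. If $m'>0$, apply Lemmas 2 and 3 to $H$ with $\alpha=-j-m'$ and $\beta=-j$. This gives the bound $m'$.

It remains to show that there are no blocks when $m'=0$. For this we use the following standard fact, valid for every $m'$:
$$(W_jH^j(X_s))^G=0.\tag{4}$$
To prove it, extend $f$ to a morphism $\overline X\to\mathbb P^1$ with $\overline X$ smooth and projective. Enlarge $B$ so that this morphism is smooth over $U$. The restriction $H^j(\overline X_s)\to W_jH^j(X_s)$ is onto [D1, II, 3.2.17], and by (S) it is onto on $G$-invariants. The global invariant cycle theorem [D1, II, 4.1.1] says that $H^j(\overline X)\to H^j(\overline X_s)^G$ is onto. But $H^j(\overline X)\to H^j(X_s)$ factors through $H^j(X)=0$. This proves (4).

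If $m'=0$, then $H$ is pure, hence semisimple. So $\dim H^T=\dim H^G=\dim H^j(X_s)^G=0$ by (4). ∎

### Proof of Theorem B

*The case $S=\mathbb C$.* Put $\alpha=-b$, $\beta=-a$ and $P=H_{j+1}(X,X_s)$. Consider the exact sequence of mixed Hodge structures
$$H_{j+1}(X)\to P\to H\to H_j(X).$$
It is $G$-equivariant, and $G$ acts trivially on the outer terms. The hypotheses show that $P$ has weights $\ge\alpha-1$. By Lemmas 1 and 2, the blocks on $\operatorname{Gr}^W_iP$ have size at most $\max(1,i-\alpha)$.

The sequence stays exact after applying $\operatorname{Gr}^W_i$. By (S), $\operatorname{Gr}^W_iH$ is then the direct sum of a trivial $G$-module and a direct summand of $\operatorname{Gr}^W_iP$. Its blocks therefore satisfy the same bound. By Lemma 3, the blocks on $H$ have size at most $\beta-\alpha=b-a$.

*The general case.* We may assume that $S$ is connected. By Riemann–Roch there is a rational function $\varphi$ on $\overline S$ whose only pole is $s_\infty$, of some order $d\ge1$. A general fibre of $\varphi\circ f:X\to\mathbb C$ is a disjoint union of $d$ general fibres of $f$. So $\varphi\circ f$ satisfies the same hypotheses, and the first case applies to it.

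Near $s_\infty$, the map $\varphi$ is a cyclic $d$-fold covering of punctured discs. Hence the monodromy at infinity of $\varphi\circ f$ is multiplication by $z$ on
$$\mathbb Q[z]\otimes_{\mathbb Q[z^d]}H,$$
where $z^d$ acts on $H$ by the monodromy of $f$ around $s_\infty$. A block of size $r$ on $H$ contributes the summand $\mathbb Q[z]/(z^d-1)^r$, which has $\mathbb Q[z]/(z-1)^r$ as a direct summand. So $r\le b-a$. ∎

**Remark.** One cannot replace $b+1$ by $b+2$ in Theorem B. Take the Legendre family of elliptic curves over $\mathbb C\setminus\{0,1\}$, with $j=a=1$ and $b=2$. Then $H^2(X)$ has weights $\le4$, but the monodromy around $0$ has a block of size 2.

## 6. Supplement: blocks on the graded pieces

**Theorem C** ([DS, Theorem 0.2]). *In the setting of Theorem A, put $V=H^j(X_s)$. Suppose that $T$ has a block of size $r$ on $\operatorname{Gr}^W_iV$. Then at least one of the following holds.*

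1. *We have $r=1$, $i>j$ and $(\operatorname{Gr}^W_iV)^G\ne0$.*
2. *We have $(\operatorname{Gr}^W_{i+r+1}V)^G\ne0$, so that $i+r+1\le j+m'$. Moreover, there is $u\in V_1$ with $Nu\in W_i$ such that the classes of $Nu,\dots,N^ru$ form a block of size $r$ on $\operatorname{Gr}^W_iV$. This block thus comes from a strictly longer Jordan chain in $V$.*

*Furthermore, $(\operatorname{Gr}^W_iV)^T=(\operatorname{Gr}^W_iV)^G$ for $i>j+m'-2$.*

Here we use three more standard facts on admissible variations [SZ], [K]:

- They form an abelian category.
- The $G$-invariants form a constant subvariation (the theorem of the fixed part).
- $N$ is a morphism of type $(-1,-1)$ of the limit mixed Hodge structure, so $M_k\cap\operatorname{im}N=NM_{k+2}$.

*Proof.* Let $A\subset V$ be the preimage of $(V/W_i)^G$. It is a subvariation. We claim that
$$[G,W_i]\subset(T-1)A.\tag{5}$$
The dual of (1) is $V=V^{G_k'}+V^{G_k''}$. Given $y\in W_i$, write $y=y'+y''$ accordingly. Then $(g-1)y''$ equals $(g-1)y\in W_i$ for $g\in G_k'$, and it vanishes for $g\in G_k''$. Hence $y''\in A$ and $(T-1)y''=(h_k-1)y$. Since the $h_k$ generate $G$, (5) follows.

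Put $E=\operatorname{Gr}^W_iV=E^G\oplus[G,E]$, and choose a Jordan basis of $E_1$ adapted to this splitting. A block in $E^G$ has size 1 and forces $i>j$ by (4). This is the first alternative.

Now let $x,Nx,\dots,N^{r-1}x$ be a block in $[G,E]$. Taking generalized 1-eigenspaces in (5), we find $u\in A_1$ such that $Nu\in W_i$ lifts $x$. This gives the longer chain.

Put $\overline A=A/W_{i-1}$, which contains $E$, and put $l=i+r+1$. In $\overline A_1$ we have $x\in M_{l-2}\cap\operatorname{im}N$, so $x\in NM_l$. For $k>i$, the space $\operatorname{Gr}^W_k\overline A$ embeds in $(\operatorname{Gr}^W_kV)^G$, so its only $M$-degree is $k$.

Suppose that $(\operatorname{Gr}^W_lV)^G=0$. Then the degree $l$ occurs on no $\operatorname{Gr}^W_k\overline A$ with $k>i$. So $M_l\subset E_1+M_{l-1}$ in $\overline A_1$, and therefore
$$x\in NE_1+M_{l-3}E_1.$$
This is impossible, because both subspaces on the right are spanned by Jordan basis vectors other than $x$. So the second alternative holds.

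Finally, if $i>j+m'-2$, the second alternative is impossible. Then $[G,E]$ has no blocks, and $E^T=E^G$. ∎
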